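# Stein theory for smooth foliations with complex leaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Andreotti–Grauert vanishing theorem in the $C^\infty$ category for foliations with complex leaves, and more generally for Levi flat structures, with no hypothesis on the codimension or the holonomy. This solves a problem of Ji and Yao. We then solve the Levi problem for such foliations, embed them properly in Euclidean space, and prove the Oka–Grauert principle. For foliations with closed Stein leaves we determine exactly when the leafwise Dolbeault cohomology vanishes, which completes the answer to a question of El Kacimi Alaoui.

## 1. Introduction

Manifolds are smooth, Hausdorff, second countable and without boundary. A *complex foliation* of type $(n,d)$, $n\ge1$, is a manifold $M$ with charts $(z,t)\in\mathbb C^n\times\mathbb R^d$ whose transitions $(z'(z,t),t'(t))$ are smooth and holomorphic in $z$.

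The word *CR* always means $C^\infty$ in all variables and holomorphic along the leaves, and $\mathcal O(M)$ is the Fréchet algebra of CR functions. The operator $\bar\partial$, the Levi form $\mathcal L$ and plurisubharmonicity (psh) are taken along the leaves. For a CR vector bundle $E$, let $H^j(M,E)$ be the $\bar\partial$-cohomology of smooth $E$-valued $(0,j)$-forms. The leafwise Dolbeault groups $H^{p,j}_{\mathcal F}(M)$ are special cases.

We call $M$ *Stein* if it has a smooth strictly psh exhaustion function. Examples include all smooth foliations of Stein manifolds by complex submanifolds, and all flat bundles with compact fibre over Stein manifolds. The transverse dynamics can therefore be very complicated.

### Known results

El Kacimi Alaoui [EK, Questions 2.10.4–2.10.6] asked whether $H^{0,j}_{\mathcal F}(M)=0$ for $j\ge1$ when the leaves are closed and Stein. Ji and Yao [JY2] gave a counterexample. They asked [JY2, Problem 1] whether a global $q$-convex exhaustion implies smooth solvability of $\bar\partial$ in degrees $\ge q$. For $d=0$ this is the Andreotti–Grauert theorem. For $d>0$, the best results known to us are the following.

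* Ji and Yao [JY1] obtained $L^2_{\rm loc}$ solutions, for all Levi flat structures with a $q$-convex exhaustion.
* Mongodi and Tomassini [MT1, MT2], following Gigante and Tomassini [GT], proved vanishing and embedding theorems for *real analytic* foliations with $d=1$, under an additional *curvature condition on the normal bundle*. They also proved vanishing for closed orientable Levi flat hypersurfaces in Stein manifolds. In [MT2] they formulated a CR Oka–Grauert principle and proved special cases.
* Parametric results exist for families of complex manifolds, where there is no holonomy. Gong and Kim [GK] treat domains in $\mathbb C^n$. Forstnerič and Sigurðardóttir [FS] prove $\bar\partial$-solvability and the Oka principle for *tame* families of Stein structures. See also Jurchescu's theory [J], in which the existence of enough global functions is assumed.
* Duistermaat and Hörmander [DH, §7.1] treat global solvability for a single complex vector field.
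* On compact foliations with a positive line bundle one gets $C^k$ results for each finite $k$ [OS, O, JY1]. These can fail for $k=\infty$ [A].

### New results

The first theorem holds for any *Levi flat structure*. This is an involutive subbundle $\mathcal V\subset\mathbb CTM$, of rank $n$, such that $\mathcal V+\bar{\mathcal V}$ is also an involutive subbundle. Complex foliations are the case $\mathcal V\cap\bar{\mathcal V}=0$. Let $E$ be a complex vector bundle with a flat partial connection along $\mathcal V$, for instance a CR bundle. We call sections of $\Lambda^j\mathcal V^*\otimes E$ *$j$-forms*, and still write $\bar\partial$ for the differential.

Given a local frame $L_\alpha$ of $\mathcal V$ and a real function $\varphi$, choose smooth coefficients and define $\varphi_{\alpha\beta}$ by
$$[\bar L_\beta,L_\alpha]=\sum_\gamma\big(d^\gamma_{\alpha\beta}L_\gamma+e^\gamma_{\alpha\beta}\bar L_\gamma\big),\qquad \varphi_{\alpha\beta}=L_\alpha\bar L_\beta\varphi+\sum_\gamma e^\gamma_{\alpha\beta}\bar L_\gamma\varphi. \tag{1}$$
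Let $\Sigma_\varphi$ be the closed set where $d\varphi$ annihilates $\mathcal V\cap\bar{\mathcal V}$. On $\Sigma_\varphi$ the Hermitian form $Q_\varphi(\xi)=\operatorname{Re}\sum\varphi_{\alpha\beta}\xi_\alpha\bar\xi_\beta$ is independent of the choices [JY1, §2.2].

For $1\le q\le n$, call $\varphi$ *$q$-convex* if, for all $x\in\Sigma_\varphi$, the restriction of $Q_\varphi$ to $\mathcal V_x\cap\ker d\varphi$ has at most $q-1$ nonpositive eigenvalues. For a complex foliation, $\Sigma_\varphi=M$ and $Q_\varphi$ is the Levi form, so this is exactly the hypothesis of [JY2, Problem 1].

Write $m=\dim M$, $\Omega_c=\{\varphi<c\}$ and $K_c=\{\varphi\le c\}$. The seminorm $C^k(K)$ is the maximum over $K$ of all derivatives of order $\le k$.

**Theorem A.** *Suppose a Levi flat structure has a smooth $q$-convex exhaustion $\varphi$.*

1. *$H^j(M,E)=0$ for all $j\ge q$.*
2. *Given $j\ge q-1$, $k\ge0$ and $a<b$, there is $C$ such that every smooth $j$-form $u$ on $M$ satisfies*
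$$\inf\big\{\|u-F\|_{C^k(K_a)}: F\text{ smooth on }M,\ \bar\partial F=0\big\}\le C\|\bar\partial u\|_{C^{k+m}(K_b)}. \tag{2}$$

In Theorems B–D, $M$ is a complex foliation. A CR map $h:M\to\mathbb C^N$ has *full rank* if the differentials of its components span all $dz_\alpha,dt_\beta$ over $\mathbb C$. Then $h$ is an immersion, and $dh(TM)\cap i\,dh(TM)$ is the image of the tangent space of the leaf. A *proper CR embedding* is a proper injective CR map of full rank. Let $\widehat K$ denote the $\mathcal O(M)$-hull of a compact set $K$.

**Theorem B (Levi problem).** *The following are equivalent.*

1. *$M$ is Stein.*
2. *$\mathcal O(M)$ separates points, at each point some CR map $M\to\mathbb C^N$ has full rank, and $\widehat K$ is compact for every compact $K$.*
3. *$M$ has a proper CR embedding in $\mathbb C^{2n+2d+1}$.*

Suppose all leaves $L$ are closed, and hence embedded. Define the *leafwise hull* by $\widehat K_{\mathcal F}=\bigcup_L\widehat{(K\cap L)}_{\mathcal O(L)}$.

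**Theorem C.** *Suppose all leaves are closed and Stein. The following are equivalent.*

1. *$M$ is Stein.*
2. *$H^{p,j}_{\mathcal F}(M)=0$ for all $p\geq 0$ and $j\ge1$.*
3. *$H^{0,1}_{\mathcal F}(M)=0$.*
4. *$H^{0,1}_{\mathcal F}(M)$ is Hausdorff.*
5. *$\widehat K_{\mathcal F}$ is relatively compact for every compact $K\subset M$.*

The holonomy may be infinite and the leaf space may be non-Hausdorff. For product families, condition 5 is the tameness condition of [FS]. Thus the escape of hulls exploited in [JY2] is the *only* obstruction in El Kacimi Alaoui's questions, and it *always* obstructs.

**Theorem D (Oka principle).** *Let $M$ be Stein.*

1. *Every continuous map $f$ from $M$ to an Oka manifold is homotopic to a CR map. If $f$ is CR near a compact set $K=\widehat K$, the homotopy can be kept arbitrarily uniformly close to $f$ on $K$.*
2. *Every topological complex vector bundle on $M$ has a CR structure, unique up to CR isomorphism.*

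Section 7 shows that Theorem B cannot be proved by complexification: a real analytic Stein foliation need not have enough real analytic CR functions.

### Method

On $\Omega_c$ we use the weight $e^{-\lambda/(c-\varphi)}$ and scale each derivative by $(c-\varphi)^4/\lambda$. The resulting commutators, including those caused by holonomy, are bounded independently of $\lambda$, while coercivity grows with $\lambda$. Letting $\lambda\to\infty$ gives both higher regularity and Runge approximation. A Mittag-Leffler argument then gives $C^\infty$ solutions.

The scheme adapts Kohn's approach to global regularity [K], the elliptic regularization of [KN], and the basic estimates of [AV, H, JY1].

## 2. A weighted estimate with all derivatives

At $x\in\Sigma_\varphi$, the form $Q_\varphi+s|d\varphi|^2$ has at most $q-1$ nonpositive eigenvalues on all of $\mathcal V_x$ once $s$ is large. Indeed, if $d\varphi|_{\mathcal V_x}\neq0$, add a vector outside $\ker d\varphi$ to a maximal positive subspace of the kernel. The required $s$ is locally bounded, and $Q_{\chi\circ\varphi}=\chi'Q_\varphi+\chi''|d\varphi|^2$. After replacing $\varphi$ by $\chi\circ\varphi$ with $\chi$ increasing and sufficiently convex, we may assume that $Q_\varphi$ itself has this property. The family of sublevel sets is unchanged.

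Fix $c$, and put $\Omega=\Omega_c$ and $\rho=c-\varphi$. We first choose a metric on $\mathcal V$, as in [AV]. Extend $Q_\varphi|_{\Sigma_\varphi}$ to a smooth Hermitian form by a partition of unity, and represent it by an endomorphism $H$ in an auxiliary metric. On $\Sigma_\varphi\cap K_c$ its ordered eigenvalues satisfy $\mu_1\ge-C$ and $\mu_q\ge\delta$, for some $C,\delta>0$.

Take a smooth function $\vartheta>0$ with $\vartheta(\mu)=\mu$ for $\mu\ge\delta$ and $\vartheta(\mu)=qC$ for $\mu\le0$. Use the metric $\langle\vartheta(H)\cdot,\cdot\rangle$. The new eigenvalues $\mu_i/\vartheta(\mu_i)$ equal $1$ for $i\ge q$ and are at least $-1/q$ otherwise. Hence any $j\ge q$ of them have positive sum.

Fix also a metric on $E$ and a smooth positive density on $M$. Norms and formal adjoints refer to $L^2(\Omega)$. For $\lambda\ge1$ set
$$A=e^{-\lambda/\rho}\,\bar\partial\,e^{\lambda/\rho}=\bar\partial+\lambda\rho^{-2}\,\bar\partial\varphi\wedge,\qquad D=A+A^*.$$
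The operator $D^2=AA^*+A^*A$ preserves degrees and commutes with $A$.

**Lemma 1.** *There are $\kappa,\lambda_0>0$ such that*
$$\|Dv\|\ge\kappa\sqrt\lambda\,\|v/\rho\| \tag{3}$$
*for all $\lambda\ge\lambda_0$ and all $H^1$ forms $v$ of degree $j\ge q$ with compact support in $\Omega$.*

*Proof.* By density, assume $v$ is smooth. First let it be supported near a point $x\in K_c$, and use unitary frames $L_\alpha$ of $\mathcal V$ and of $E$. Let $\omega^\alpha$ be the dual frame, and let $\iota_\alpha$ be contraction with $L_\alpha$. Put $w=\lambda/\rho$ and $T_\alpha=L_\alpha+L_\alpha w$. Write $O(1)$ for smooth zero-order terms independent of $\lambda$. Then
$$A=\sum\omega^\alpha\wedge T_\alpha+O(1),\qquad T_\beta^*=-\bar L_\beta+\bar L_\beta w+O(1).$$
By (1),
$$[T_\alpha,T_\beta^*]=2w_{\alpha\beta}+\sum_\gamma\big(d^\gamma_{\alpha\beta}T_\gamma-e^\gamma_{\alpha\beta}T_\gamma^*\big)+O(1).$$
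The anticommutation relations give
$$\Big\|\sum\omega^\alpha\wedge T_\alpha v\Big\|^2+\Big\|\sum\iota_\alpha T_\alpha^*v\Big\|^2=\sum\|T_\alpha v\|^2+\sum\big([T_\alpha,T^*_\beta]\iota_\beta v,\iota_\alpha v\big).$$
After integrating $T_\gamma^*$ by parts, the first-order terms of the commutators contribute at most $C\|v\|(\|v\|+\sum\|T_\gamma v\|)$. Absorbing them, we get
$$\operatorname{Re}\sum(w_{\alpha\beta}\iota_\beta v,\iota_\alpha v)\le\|Dv\|^2+C\|v\|^2. \tag{4}$$
Here $w_{\alpha\beta}=\lambda\rho^{-2}\varphi_{\alpha\beta}+2\lambda\rho^{-3}L_\alpha\varphi\,\overline{L_\beta\varphi}$, and the second term is positive semidefinite.

If $x\in\Sigma_\varphi$, any $j$ eigenvalues of the Hermitian part of $(\varphi_{\alpha\beta})$ have positive sum near $x$.

If $x\notin\Sigma_\varphi$, take a real local section $X$ of $\mathcal V\cap\bar{\mathcal V}$ with $X\varphi=1$. In (1) we may add $\tau\delta_{\alpha\beta}X$ to $\sum e^\gamma_{\alpha\beta}\bar L_\gamma$ and subtract it from $\sum d^\gamma_{\alpha\beta}L_\gamma$. This adds $\tau\delta_{\alpha\beta}$ to $\varphi_{\alpha\beta}$, so the same positivity holds for large $\tau$.

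In both cases the left side of (4) is at least $\kappa'\lambda\|v/\rho\|^2$ with $\kappa'>0$. Now patch with a finite partition $\sum\theta_i^2=1$ near $K_c$. The commutators $[D,\theta_i]$ do not depend on $\lambda$. Since $\rho$ is bounded, the total error $C\|v\|^2$ is absorbed for large $\lambda$. ∎

Fix finitely many vector fields spanning $TM$ near $K_c$, and connections on the bundles involved that preserve degrees. Let $\nabla_I$ denote a product of $|I|$ covariant derivatives along these fields. Put
$$\sigma=\rho^4/\lambda,\qquad R_kv=\big(\sigma^{|I|}\nabla_Iv\big)_{0\le|I|\le k},\qquad N_{k,\lambda}(v)=\|R_k(e^{-\lambda/\rho}v)\|.$$

**Proposition 2.** *There are numbers $\lambda_1\le\lambda_2\le\cdots$ with the following property. Let $l\ge1$ and $\lambda\ge\lambda_l$. Let $f$ be a $\bar\partial$-closed form of degree $j\ge q$ and class $H^l$ near $K_c$. Then there is $u\in H^l_{\rm loc}(\Omega)$ with*
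$$\bar\partial u=f,\qquad N_{k,\lambda}(u)\le N_{k,\lambda}(f)\quad(1\le k\le l).$$

*Proof.* Put $f'=e^{-\lambda/\rho}f\in H^l(\Omega)$, so that $Af'=0$. For $0<\varepsilon\le1$, let $P=(D,\varepsilon\nabla)$, acting on $j$-forms. Then $P^*P=D^2+\varepsilon^2\nabla^*\nabla$ is elliptic.

Let $\mathcal H$ be the completion of $C_c^\infty(\Omega)$ in the norm $\|Pv\|$. By (3), $\kappa\sqrt\lambda\|v/\rho\|\le\|Pv\|$ on $\mathcal H$. The Riesz theorem gives $g=g_\varepsilon\in\mathcal H$ with $P^*Pg=f'$. By ellipticity, $g\in H^{l+2}_{\rm loc}$. Put $h=Pg$ and $R=R_k$.

*Step 1: commutators.* We claim that, pointwise,
$$|[P,R]v|\le C_k\rho^{-1}|Rv|,\qquad|[P^*,R]v|\le C_k\rho^{-1}|Rv|, \tag{5}$$
with $C_k$ independent of $\lambda$ and $\varepsilon$.

Both $P$ and $P^*$ have the form $P_0+\lambda\rho^{-2}B$. Here $P_0$ has order one, $B$ has order zero, and their coefficients are uniformly bounded in $C^\infty$ near $K_c$. Three kinds of terms occur.

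* The commutator $[P_0,\sigma^{|I|}]$ is $O(\rho^{-1}\sigma^{|I|})$.
* The commutator $[P_0,\nabla_I]$ has order at most $|I|$, because $\nabla_I$ has scalar principal symbol. Since $\sigma$ is bounded, it contributes $O(|Rv|)$.
* When $s\ge1$ derivatives fall on $\lambda\rho^{-2}B$, we get a component of $Rv$ multiplied by $O(\sigma^s\lambda\rho^{-2-s})=O(\lambda^{1-s}\rho^{3s-2})$, which is bounded.

This proves (5).

*Step 2: the components of $Rg$ lie in $\mathcal H$.* In this step constants may depend on $\lambda$ and $\varepsilon$. On a ball about $x$ whose radius is a small fixed multiple of $\rho(x)^2$, the function $\rho$ is comparable to $\rho(x)$. After rescaling this ball to unit size, $\rho(x)^4P^*P$ is uniformly elliptic, with coefficients uniformly bounded in $C^\infty$. Summing the interior elliptic estimates over a cover of bounded overlap gives
$$\sum_{|I|\le l+1}\|\rho^{2|I|}\nabla_Ig\|\le C_{\lambda,\varepsilon}\big(\|g\|+\|f'\|_{H^l(\Omega)}\big)<\infty.$$
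For $1\le|I|\le k$ we have $4|I|\ge2|I|+2$. So $v=\sigma^{|I|}\nabla_Ig$ satisfies $\rho^{-2}v\in L^2$ and $\nabla v\in L^2$. Cutting off by functions of $\rho/\delta$, whose gradients are $O(1/\rho)$, and then mollifying shows that $v\in\mathcal H$. For $|I|=0$ this holds by construction.

It follows that $U=\|Rg/\rho\|$ is finite. Since $Rh=PRg-[P,R]g$, so is $V=\|Rh\|$.

*Step 3: the uniform estimate.* By (3) and (5),
$$\kappa\sqrt\lambda\,U\le\|PRg\|\le V+C_kU.$$
Also $P^*Rh=Rf'+[P^*,R]h$, so $\rho P^*Rh\in L^2$. The identity $(Rh,Pv)=(\rho P^*Rh,v/\rho)$ therefore extends from test forms to $\mathcal H$. Taking $v=Rg$ gives
$$V^2=(P^*Rh,Rg)-(Rh,[P,R]g)\le(\sup\rho)\|Rf'\|\,U+2C_kUV.$$
Once $\lambda$ exceeds some $\lambda_k$ independent of $\varepsilon$ and $f$, these two inequalities give $U\le V\le\|Rf'\|$.

*Step 4: the limit.* Let $\varepsilon\to0$, and let $g$ now denote a weak $L^2$ limit of a subsequence of the $g_\varepsilon$. Since $\varepsilon^2\nabla^*\nabla g_\varepsilon\to0$ as distributions,
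$$D^2g=f',\qquad\|R_kDg\|\le\|R_kf'\|\quad(1\le k\le l).$$
The form $y=Ag$ has degree $j+1$, lies in $L^2\cap H^1_{\rm loc}$, and satisfies $D^2y=Af'=0$. With $\eta=\max(\rho-\delta,0)$ we have
$$0=\operatorname{Re}\big(Dy,D(\eta^2y)\big)=\|D(\eta y)\|^2-\|[D,\eta]y\|^2.$$
By (3), $\kappa\sqrt\lambda\|\eta y/\rho\|\le C\|y\|$, with $C$ independent of $\lambda$ and $\delta$. Letting $\delta\to0$ gives $y=0$, provided $\lambda_1$ was chosen large enough.

Hence $Dg=A^*g$ and $AA^*g=f'$. Take $u=e^{\lambda/\rho}A^*g$. ∎

## 3. Proof of Theorem A

Fix a degree $\ge q-1$. Let $Z_k(U)$ denote the $\bar\partial$-closed forms of that degree in $H^k_{\rm loc}(U)$, and $Z_\infty(U)$ the smooth ones.

**Lemma 3.** *If $a<b$ and $k\ge1$, every $u\in Z_{k+1}(\Omega_b)$ is a limit in $H^k(\Omega_a)$ of elements of $Z_\infty(M)$.*

*Proof.* Let $c>b$ and $l\ge k$. We first approximate $u$ by elements of $Z_l(\Omega_c)$, using Proposition 2 on $\Omega_c$.

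Choose $b'\in(a,b)$ and $\theta\in C_c^\infty(\Omega_b)$ equal to $1$ on $K_{b'}$. The form $\bar\partial(\theta u)$ is supported in $\{b'\le\varphi\le b\}$, so
$$N_{k,\lambda}(\bar\partial(\theta u))\le Ce^{-\lambda/(c-b')}.$$
For each $\lambda\ge\lambda_l$, mollification gives $w_\lambda\in C_c^\infty(\Omega_b)$ with
$$\|w_\lambda-\theta u\|_{H^{k+1}}\le1/\lambda,\qquad N_{k,\lambda}(\bar\partial w_\lambda)\le2Ce^{-\lambda/(c-b')}.$$
Proposition 2 gives $v_\lambda\in H^l_{\rm loc}(\Omega_c)$ with $\bar\partial v_\lambda=\bar\partial w_\lambda$ and
$$\|v_\lambda\|_{H^k(\Omega_a)}\le C'\lambda^ke^{\lambda/(c-a)}N_{k,\lambda}(v_\lambda)\le C''\lambda^ke^{\lambda/(c-a)-\lambda/(c-b')}\longrightarrow0.$$
So $w_\lambda-v_\lambda\in Z_l(\Omega_c)$ tends to $u$ in $H^k(\Omega_a)$.

Starting from $u_0=u$, apply this repeatedly to get $u_\nu\in Z_{k+\nu+1}(\Omega_{b+\nu})$ with
$$\|u_{\nu+1}-u_\nu\|_{H^{k+\nu}(\Omega_{a+\nu})}<2^{-\nu-1}\epsilon.$$
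The sequence converges locally in every Sobolev norm. Its limit lies in $Z_\infty(M)$ and is within $\epsilon$ of $u$ in $H^k(\Omega_a)$. ∎

*Part 1.* Let $f$ be smooth and closed, of degree $j\ge q$. Proposition 2 gives solutions $u_\nu\in H^{\nu+1}_{\rm loc}(\Omega_{\nu+1})$ of $\bar\partial u_\nu=f$, for $\nu\ge1$. Then $u_{\nu+1}-u_\nu\in Z_{\nu+1}(\Omega_{\nu+1})$. By Lemma 3 we can successively correct $u_{\nu+1}$ by an element of $Z_\infty(M)$ so that $\|u_{\nu+1}-u_\nu\|_{H^\nu(\Omega_\nu)}<2^{-\nu}$. The limit is a smooth solution on $M$.

*Part 2.* Let $a<a'<b$ and $k'=k+m$. Apply Proposition 2 to $\bar\partial u$, with $c=b$, $l=k'+1$ and $\lambda=\lambda_l$. We get $v$ such that $u-v\in Z_{k'+1}(\Omega_b)$ and $\|v\|_{H^{k'}(\Omega_{a'})}\le C\|\bar\partial u\|_{C^{k'}(K_b)}$. Approximate $u-v$ in $H^{k'}(\Omega_{a'})$ by Lemma 3. The interior Sobolev inequality then gives (2). ∎

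## 4. Function theory and the proof of Theorem B

From now on $M$ is a complex foliation, so $m=2n+d$.

**Proposition 4.** *Let $M$ be Stein and $K\subset M$ compact.*

* *(a) Condition 2 of Theorem B holds, and global CR sections span every fibre of every CR bundle.*
* *(b) If $u$ is smooth and psh on $M$, and $u(p)>\max_Ku$, then $p\notin\widehat K$.*
* *(c) If $K=\widehat K$, then $K$ has a basis of Stein neighbourhoods, and for every $k$, CR functions near $K$ are $C^k(K)$ limits of functions in $\mathcal O(M)$.*
* *(d) Every surjective CR homomorphism of CR bundles has a CR right inverse.*

*Proof.* (a) Let $\varphi$ be any strictly psh exhaustion, let $p\in M$, and put $a=\varphi(p)$. In a chart centred at $p$,
$$\varphi=a+\operatorname{Re}\ell_0(z,t)+\mathcal L_p\varphi(z)+O(|(z,t)|^3),$$
where $\ell_0$ is a polynomial in $z$ and $t$ vanishing at $0$. On a smaller chart, the CR function $\ell=\ell_0-|t|^2$ satisfies $\operatorname{Re}\ell<\varphi-a$ away from $p$.

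Let $s$ be a local CR section, and let $\theta$ be a cutoff in this chart equal to $1$ near $p$. For some $\epsilon>0$ we have $\operatorname{Re}\ell\le-\epsilon$ on $K_{a+\epsilon}\cap\operatorname{supp}d\theta$. Hence $\bar\partial(\theta e^{\nu\ell}s)\to0$ in every $C^k(K_{a+\epsilon})$. By (2) there are global CR sections $F_\nu$ with
$$\|F_\nu-\theta e^{\nu\ell}s\|_{C^1(K_a)}\to0.$$
In particular $F_\nu(p)\to s(p)$, so global sections span the fibre. Taking $s=z_\alpha$ or $s=t_\beta$ gives $dF_\nu(p)\to ds(p)$, hence a CR map of full rank at $p$.

For $s=1$ we get $F_\nu(p)\to1$, while $F_\nu\to0$ uniformly on compact subsets of $K_a\setminus\{p\}$. This separates $p$ from any other point $p'$ with $\varphi(p')\le\varphi(p)$. It also shows that
$$\widehat K\subset\{\varphi\le\max\nolimits_K\varphi\}. \tag{6}$$

(b) Apply (6) to the exhaustion $\varphi+\tau e^u$ with $\tau$ large.

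(c) Let $U\supset K$ be open, and normalize $\varphi<0$ on $K$. Choose finitely many $f_i\in\mathcal O(M)$ with $|f_i|<1$ on $K$ and $\max|f_i|>1$ on $K_1\setminus U$. For large $\nu$, the exhaustion $\varphi'=\varphi+\sum|f_i|^{2\nu}$ satisfies $K\subset\{\varphi'<0\}$ and $\{\varphi'\le1\}\subset U$. The set $\{\varphi'<1\}$ is Stein, with exhaustion $1/(1-\varphi')$. For $g\in\mathcal O(U)$, apply (2) for $\varphi'$ to $\theta g$, where $\theta\in C_c^\infty(U)$ equals $1$ near $\{\varphi'\le1\}$.

(d) Let $s$ be a smooth right inverse of $E'\to E$. Then $\bar\partial s$ is a closed form with values in the CR bundle $\operatorname{Hom}(E,\ker)$. Correct $s$ by Theorem A. ∎

This proves $1\Rightarrow2$ in Theorem B. For $3\Rightarrow1$, use the exhaustion $|h|^2$. If $d=0$, the implication $2\Rightarrow3$ is the Bishop–Narasimhan theorem. So assume condition 2 and $d\ge1$, and put $N=2n+2d+1$.

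*Step 1: an injective map of full rank.* Suppose a CR map $H:M\to\mathbb C^{N'}$ is injective and of full rank on an open set $U$, and let $F\in\mathcal O(M)^N$. We claim that $F+\Lambda H$ has the same two properties on $U$ for almost every matrix $\Lambda$.

Identifying a given pair of distinct points is a condition on $\Lambda$ of real codimension $2N>2m$. Dropping rank at a given point is a condition of real codimension $2(N-n-d+1)>m$. The claim follows from Sard's theorem.

By condition 2, such an $H$ exists for every $U\Subset M$. So the maps that are injective and of full rank on a given compact set are dense in $\mathcal O(M)^N$, and they form an open set. Baire's theorem gives $G\in\mathcal O(M)^N$ that is injective and of full rank on $M$.

*Step 2: large maps with few components.* Let $N_0=\lfloor m/2\rfloor+1$. Let $K=\widehat K$ and $S$ be disjoint compact sets. We claim that there are maps in $\mathcal O(M)^{N_0}$ that are arbitrarily small in $C^k(K)$ and arbitrarily large in norm everywhere on $S$.

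Choose $f_1,\dots,f_r\in\mathcal O(M)$ with $|f_i|\le\frac12$ on $K$ and $\max|f_i|>2$ near $S$. Put $f^\nu=(f_1^\nu,\dots,f_r^\nu)$. Near $S$ the unit vector $v_\nu=f^\nu/|f^\nu|$ has derivative $O(\nu)$. With $\delta=(2/3)^\nu$, the set $v_\nu(S)$ is therefore covered by $O((\nu/\delta)^m)$ balls of radius $\delta$ centred at unit vectors.

For a unit vector $v$, the $N_0\times r$ matrices with $\|\Lambda\|\le1$ and $|\Lambda v|\le2\delta$ form a set of measure $O(\delta^{2N_0})$. Since $2N_0>m$, the union of these sets over all centres has measure $O(\nu^m\delta)\to0$. For large $\nu$, some $\Lambda$ with $\|\Lambda\|\le1$ thus satisfies $|\Lambda v_\nu|\ge\delta$ on $S$. Then $|\Lambda f^\nu|\ge(4/3)^\nu$ on $S$, while $\|\Lambda f^\nu\|_{C^k(K)}=O(\nu^k2^{-\nu})$.

*Step 3: properness.* Exhaust $M$ by compact sets $B_i=\widehat B_i\subset\operatorname{int}B_{i+1}$, and put $S_i=B_{i+1}\setminus\operatorname{int}B_i$. For $i\ge1$ choose successively $F_i\in\mathcal O(M)^{N_0}$ with
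$$\|F_i\|_{C^i(B_{i-1})}<2^{-i},\qquad|F_i|>i+1+|G|+\sum_{l<i}|F_l|\ \text{ on }S_i.$$
Since $2N_0\le N$, we can form $F=(\sum_{i\text{ even}}F_i,\ \sum_{i\text{ odd}}F_i,\ 0)\in\mathcal O(M)^N$. It satisfies $|F|\ge i+|G|$ on $S_i$. So $F+\Lambda G$ is proper whenever $\|\Lambda\|\le1$. By Step 1 it is a proper CR embedding for almost every such $\Lambda$. ∎

## 5. Closed Stein leaves: proof of Theorem C

In this section all leaves are closed and Stein. The first lemma adapts the local maximum argument for minimal kernels from [ST].

**Lemma 5.** *Let $K\subset X$ be compact subsets of $M$. There is a smooth $u\ge0$ on $M$ such that $u=0$ on $K$, $\mathcal Lu\ge0$ on $X$, and both $u>0$ and $\mathcal Lu>0$ on $X\setminus\widehat K_{\mathcal F}$.*

*Proof.* Let $\mathcal P$ be the cone of smooth $u\ge0$ with $u=0$ on $K$ and $\mathcal Lu\ge0$ on $X$. Let $S\subset X$ be the compact set of points at which no $u\in\mathcal P$ has both $u>0$ and $\mathcal Lu>0$. A rapidly convergent countable sum gives a single $u\in\mathcal P$ with both properties on $X\setminus S$. It remains to show that $S\subset\widehat K_{\mathcal F}$.

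Suppose not. Then some leaf $L$ carries a smooth strictly psh function $\psi$ whose maximum on the compact set $S\cap L$ is attained at a point $p\notin K$. Take a closed coordinate box $B=\{|z|\le r,\ |t|\le r\}$ centred at $p$ and disjoint from $K$. On $B$ put
$$v=\psi(z,0)-\psi(p)+\epsilon\big(r^2/2-|z|^2\big)-\tau|t|^2.$$
For small $\epsilon>0$, this function is strictly psh and $v(p)>0$. It is negative on $S\cap\partial B\cap\{t=0\}$, hence on $S\cap\partial B$ if $\tau$ is large.

Let $\theta\in C_c^\infty(\operatorname{int}B)$ be nonnegative and equal to $1$ near $S\cap B\cap\{v\ge0\}$. Let $\chi$ be smooth and convex, with $\chi=0$ on $(-\infty,0]$ and $\chi'>0$ on $(0,\infty)$. Then $\theta\chi(v)$ is psh near $S$, and it is positive and strictly psh at $p$. Adding a large multiple of $u$ gives an element of $\mathcal P$ with these properties at $p$. This contradicts $p\in S$. ∎

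**Lemma 6.** *Let $H\subset M$ be closed and $K\subset M$ compact. Suppose that, for every leaf $L$, the set $H\cap L$ is compact and each of its components meets $K$. Then $H$ is compact.*

*Proof.* Call a union of leaves *saturated*. We first show that every nonempty closed saturated set $A$ contains a nonempty, relatively open, saturated set $G$ with a continuous map $\pi:G\to\mathbb R^d$ whose nonempty fibres are the leaves in $G$. The argument is of Glimm–Effros type.

Take a small transversal disc $\Delta$ meeting $A$. Since leaves are closed, each meets $\Delta$ in a finite set. Suppose every nonempty relatively open $V\subset A\cap\Delta$ contained two points of one leaf. The holonomy between those points would give a nonempty relatively open $V'\Subset V$ such that every leaf through $\overline{V'}$ also meets $V\setminus\overline{V'}$. Iterating gives a nested sequence of such sets. A leaf through their intersection would meet $\Delta$ infinitely often, which is impossible.

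So some such $V$ meets each leaf at most once. Let $G$ be its saturation, and let $\pi(x)$ be the point of $V$ on the leaf of $x$. Transport by holonomy shows that $G$ is open in $A$ and that $\pi$ is continuous.

Now suppose $H$ is not compact, and let $r$ be a continuous exhaustion of $M$. By the hypothesis on components, for closed saturated $A$ the set $A\cap H$ is noncompact exactly when it meets every level set $\{r=c\}$ with $c\ge\max_Kr$. This property passes to intersections of chains. By Zorn's lemma there is a minimal such $A$. Take $G\subset A$ and $\pi$ as above.

Choose $x_\nu\in A\cap H$ tending to infinity. Let $C_\nu$ be the component through $x_\nu$ of the intersection of $H$ with the leaf of $x_\nu$. In the one-point compactification of $M$, a subsequence of the $C_\nu$ converges in the Hausdorff metric. Its limit is a continuum $\Gamma\subset(A\cap H)\cup\{\infty\}$ that contains $\infty$ and meets $K$.

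Suppose $y\in\Gamma\cap G$. Then $C_\nu\subset G$ for large $\nu$, and the constant values $\pi(C_\nu)$ tend to $\pi(y)$. So $\pi$ is constant on $\Gamma\cap G$, and $\Gamma\cap G=\Gamma\cap H\cap L_y$, where $L_y$ is the leaf of $y$. This set is compact, open in $\Gamma$, and omits $\infty$, contradicting connectedness.

Hence $\Gamma\cap G=\emptyset$. But then $(A\setminus G)\cap H$ is noncompact, contradicting the minimality of $A$. ∎

*Proof of Theorem C.* Theorem A gives $1\Rightarrow2$, and $2\Rightarrow3\Rightarrow4$ is trivial.

*Proof of $5\Rightarrow1$.* Exhaust $M$ by compact sets $B_i$ with $B_0=B_1=\emptyset$ and $\widehat{(B_i)}_{\mathcal F}\subset\operatorname{int}B_{i+1}$. Let $u_i$ be given by Lemma 5 for the pair $B_i\subset B_{i+2}$. It is positive and strictly psh on the compact set $B_{i+2}\setminus\operatorname{int}B_{i+1}$. Choose $c_i>0$ successively so that $\sum_{l\le i}c_lu_l$ exceeds $i$ on this set and is strictly psh on $B_{i+2}$. The locally finite sum $\sum c_iu_i$ is a strictly psh exhaustion.

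*Proof of $4\Rightarrow5$.* We first show that $\widehat K=\widehat K_{\mathcal F}$. The inclusion $\supset$ is clear. Let $p\notin\widehat K_{\mathcal F}$, and let $L$ be its leaf.

By condition 4, $\bar\partial$ has closed range on $C^\infty(M)$. The open mapping theorem gives a compact set $X\supset K\cup\{p\}$ and constants $k,C$ such that
$$\inf_{F\in\mathcal O(M)}\ \max_{K\cup\{p\}}|v-F|\le C\|\bar\partial v\|_{C^k(X)}\qquad(v\in C^\infty(M)). \tag{7}$$

Take a compact set $X'$ whose interior contains the $\mathcal O(L)$-hull of $X\cap L$. Let $u$ and $u'$ be given by Lemma 5 for the pairs $X\cap L\subset X'$ and $\emptyset\subset X'$. Then $u>0$ on $\partial X'$. For small $\epsilon>0$, the set $T=\{x\in X':u(x)<\epsilon\}$ is therefore an open neighbourhood of $X\cap L$. It is Stein, with exhaustion $u'+1/(\epsilon-u)$.

Choose $\theta\in C_c^\infty(T)$ equal to $1$ near $X\cap L$, and set
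$$K'=(K\cap\operatorname{supp}\theta)\cup(X\cap\operatorname{supp}d\theta)\subset T.$$
Since $K'\cap L=K\cap L$, we have $p\notin\widehat{K'}_{\mathcal F}$. Lemma 5 for $K'\subset X'$ gives a psh function on $T$ that vanishes on $K'$ and is positive at $p$. By Proposition 4(b), applied on $T$, there is $g\in\mathcal O(T)$ with $g(p)=1$ and $|g|<1$ on $K'$.

The functions $v_\nu=\theta g^\nu$ equal $1$ at $p$ and tend to $0$ uniformly on $K$. Moreover $\bar\partial v_\nu=g^\nu\bar\partial\theta\to0$ in $C^k(X)$, since differentiation costs only powers of $\nu$. By (7), $p\notin\widehat K$.

Thus $H=\widehat K_{\mathcal F}=\widehat K$ is closed. It meets each leaf in a compact set. By the Oka–Weil theorem on the leaf, every component of that set meets $K$. Lemma 6 shows that $H$ is compact. ∎

## 6. The Oka principle: proof of Theorem D

We use the following form of the classical Oka principle [F, Theorem 5.4.4].

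> Let $Z\to S$ be a holomorphic fibre bundle with Oka fibre over a Stein manifold, and let $Q\subset S$ be compact and $\mathcal O(S)$-convex. A continuous section that is holomorphic near $Q$ is homotopic to a holomorphic section, through sections arbitrarily close to it on $Q$.

Grassmannians and complex Lie groups are Oka manifolds.

Let $M$ be Stein. The Arens–Calderón trick [AC] lets us avoid constructing a basis of Stein neighbourhoods of $M$ in $\mathbb C^N$. Below, $\operatorname{hull}$ is the polynomial hull and $\operatorname{pr}$ is the projection to the original $\mathbb C^N$.

**Lemma 7.** *Let $K=\widehat K$ be compact, let $h:M\to\mathbb C^N$ be CR, and let $U\supset h(K)$ be open. One can append finitely many CR components to $h$ so that the resulting map $h'$ satisfies $\operatorname{pr}(\operatorname{hull}h'(K))\subset U$. This persists when more components are appended.*

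*Proof.* Let $a\notin h(K)$. By Proposition 4(c,d), we can solve $\sum(h_i-a_i)g_i=1$ in CR functions on a Stein neighbourhood of $K$. Approximation gives $g_i\in\mathcal O(M)$ with $|1-\sum(h_i-a_i)g_i|\le\frac12$ on $K$. Hence the compact set $\operatorname{pr}(\operatorname{hull}(h,g)(K))$ omits a neighbourhood of $a$. Finitely many such neighbourhoods cover $\operatorname{hull}h(K)\setminus U$. Appending components can only shrink the projected hull. ∎

Let $X\subset\mathbb C^{N_1}$ be open, $Z\to X$ a holomorphic fibre bundle with Oka fibre, and $\beta:M\to X$ a CR map. Maps into an Oka manifold are the case where $X$ is a point.

A *lift* on $M$ is a map to $Z$ covering $\beta$. A lift on a subset of $X\times\mathbb C^{N-N_1}$ is a map to $Z$ covering the projection to $X$. Call a continuous lift $f$ on $M$ *ambient near $K$* if $f=g\circ h$ near $K$, where $h=(\beta,\dots):M\to\mathbb C^N$ is a proper CR embedding and $g$ is a holomorphic lift near $h(K)$.

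**Lemma 8.** *A lift $f$ that is ambient near a compact set $K=\widehat K$ is homotopic to a CR lift, through lifts arbitrarily close to $f$ on $K$.*

*Proof.* Let $K'=\widehat{K'}\supset K$ be compact. Choose a compact neighbourhood $B$ of $h(K)$ in the domain of $g$ such that $f=g\circ h$ on $h^{-1}(B)$. Together, $g$ and $f\circ h^{-1}$ define a continuous lift on the closed set $B\cup h(M)$. It extends to a continuous lift $\tilde g$ on an open neighbourhood $U$ of that set.

By Lemma 7, enlarge $h$ to $h'$ so that
$$\operatorname{pr}(\operatorname{hull}h'(K))\subset\operatorname{int}B,\qquad\operatorname{pr}(\operatorname{hull}h'(K'))\subset U.$$
Choose a Stein neighbourhood $S\subset\operatorname{pr}^{-1}U$ of $\operatorname{hull}h'(K')$. Choose also a polynomially convex compact neighbourhood $Q\subset S\cap\operatorname{pr}^{-1}(\operatorname{int}B)$ of $\operatorname{hull}h'(K)$.

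The classical Oka principle gives a homotopy of lifts $g_s$ on $S$, from $g_0=\tilde g\circ\operatorname{pr}$ to a holomorphic $g_1$, staying close to $g_0$ on $Q$. Take a cutoff $\theta:M\to[0,1]$, compactly supported in $h'^{-1}(S)$ and equal to $1$ near $K'$. Define
$$f_s(x)=g_{s\theta(x)}(h'(x))$$
on $h'^{-1}(S)$, and $f_s=f$ elsewhere. Then $f_1$ is ambient near $K'$, and all $f_s$ are close to $f$ on $K$. By the Cauchy estimates on $Q$, we can also make $f_1$ close to $f$ in any prescribed $C^k(K)$.

Repeat this along an exhaustion $K=B_0\subset B_1\subset\cdots$ by compact sets $B_i=\widehat B_i$. Measure distances through a closed smooth embedding of $Z$ in a Euclidean space. At step $i$, make both the $C^i(B_i)$ error and the displacement of the homotopy on $B_i$ smaller than $2^{-i-1}\epsilon$. The lifts converge in $C^\infty$ to a CR lift, and the concatenated homotopies converge locally uniformly. ∎

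The next proof uses the Stein tube construction of Demailly [D].

**Lemma 9.** *Let $Y$ be a complex manifold, and let $f:M\to Y$ be continuous, and CR near a compact set $K=\widehat K$. An arbitrarily small homotopy makes $f$ ambient near $K$.*

*Proof.* Identify $M$ with its image under a proper CR embedding $h:M\to\mathbb C^N$. Extend $f$ from a neighbourhood of $K$ in $M$ to a smooth map $\tilde f$ near $K$ in $\mathbb C^N$. Give $Y$ a complete Hermitian metric, and put
$$\psi(x,y)=\operatorname{dist}(y,\tilde f(x))^2.$$

On the product of a plaque with $Y$, use the holomorphic coordinates $z$ and $\zeta=y-f(z,t)$ near the graph. Then $\psi=|\zeta|^2_{f(z,t)}+O(|\zeta|^3)$.

For large $\tau$, the metric $e^{\tau|x|^2}|\cdot|^2$ on $f^*TY$ has Griffiths negative curvature along the leaves over $K$. The Levi form of $e^{\tau|x|^2}|\zeta|^2_f$ on a vector $(\dot z,\dot\zeta)$ is then at least a positive constant times $|\zeta|^2|\dot z|^2+|\dot\zeta|^2$. The Levi form of the cubic remainder is $O(|\zeta|)$ times the same expression. So for small $\delta>0$, the function $e^{\tau|x|^2}\psi$ has nonnegative Levi form along the leaves of $M\times Y$ at every point of the compact set
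$$Q=\{(x,y):x\in K,\ \psi\le\delta\}.$$

Choose $\epsilon>0$ with $\epsilon|x|^2<\delta$ on $K$. At points of $M\times Y$, the Levi form of $\operatorname{dist}(x,M)^2$ in $\mathbb C^N\times Y$ is nonnegative. Since $h$ has full rank, its kernel is exactly the tangent space to the leaf of $M\times Y$. Therefore, for large $\tau'$,
$$\Psi=e^{\tau|x|^2}\psi+\epsilon|x|^2+\tau'\operatorname{dist}(x,M)^2$$
is strictly plurisubharmonic in $\mathbb C^N\times Y$ at all points of $Q$. The same then holds on $\{x\in U,\ \psi\le\delta\}$, for some neighbourhood $U$ of $K$ in $\mathbb C^N$.

Lemma 7 gives $h'$ and a Stein neighbourhood $S\subset\operatorname{pr}^{-1}U$ of $h'(K)$. The manifold
$$W=\{(s,y)\in S\times Y:\Psi(\operatorname{pr}s,y)<\delta\}$$
contains $(h',f)(K)$. It is Stein: adding $1/(\delta-\Psi)$ to a strictly plurisubharmonic exhaustion of $S$ gives one of $W$.

Let $e$ be a closed holomorphic embedding of $W$ in a Euclidean space. Let $r$ be a holomorphic map from a neighbourhood of $e(W)$ to $W$ with $r\circ e=\mathrm{id}$ [F, Theorem 3.3.3]. By Proposition 4(c), approximate $e\circ(h',f)$ on $K$ by a global CR map $h''$.

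The map $\operatorname{pr}_Y\circ r\circ h''$ is defined and close to $f$ near $K$. Join it to $f$ by short geodesics, and cut off this homotopy outside a small neighbourhood of $K$. The resulting map is ambient near $K$ for the embedding $(h,h'')$. ∎

*Proof of Theorem D.* Lemmas 8 and 9 give part 1. Applying it to classifying maps into Grassmannians gives the existence statement in part 2.

For uniqueness, let $E$ be a CR bundle of rank $r$. The nonsurjective $r\times(r+m)$ matrices have real codimension $2(m+1)>m$. So Proposition 4(a) and the Sard–Baire argument of Section 4 give $r+m$ CR sections that span $E$ everywhere. By Proposition 4(d), $E$ is isomorphic to the image of an idempotent CR matrix $\Pi$.

Let $X_1$ be the open set of $(r+m)\times(r+m)$ matrices with $r$ eigenvalues in $\{\operatorname{Re}>\frac12\}$ and $m$ eigenvalues in $\{\operatorname{Re}<\frac12\}$, counted with multiplicity. The spectral subspaces of the first group form a holomorphic bundle $\mathcal E\to X_1$, and $E\cong\Pi^*\mathcal E$.

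Given a second CR bundle $E'\cong\Pi'^*\mathcal E$, take $X=X_1\times X_1$ and $\beta=(\Pi,\Pi')$. Let $Z\to X$ have fibre $\operatorname{Iso}(\mathcal E_x,\mathcal E_{x'})\cong GL_r(\mathbb C)$ over $(x,x')$. A topological isomorphism $E\to E'$ is a continuous lift. Lemma 8 with $K=\emptyset$ deforms it to a CR isomorphism. ∎

## 7. Theorem B has no real analytic analogue

The following example uses the mechanism of Coeuré and Loeb [CL]. Let $A\in SL_2(\mathbb Z)$ have an eigenvalue $\mu>1$, and set
$$M=\big(\mathbb C\times\mathbb R^2/\mathbb Z^2\big)\big/\big((z,x)\sim(z+1,Ax)\big).$$
This real analytic foliation is Stein, with exhaustion $(\operatorname{Im}z)^2$. By Theorem B it has a smooth proper CR embedding in $\mathbb C^7$.

Let $F=\sum_{\xi\in\mathbb Z^2}a_\xi(z)e^{2\pi i\xi\cdot x}$ be a real analytic CR function on $M$. The $a_\xi$ are entire and satisfy $a_\xi(z+1)=a_{A^T\xi}(z)$. They decay exponentially in $|\xi|$, locally uniformly in $z$. For $\xi\ne0$, the norm $|(A^T)^k\xi|$ grows like $\mu^{|k|}$. Hence, on each horizontal strip,
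$$|a_\xi(z)|\le C\exp\big(-\epsilon\mu^{|\operatorname{Re}z|}\big)$$
for some $C,\epsilon>0$. On a strip of width greater than $\pi/\log\mu$, this forces $a_\xi=0$.

So every real analytic CR function on $M$ depends on $z$ alone, although smooth CR functions embed $M$.
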